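\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Fourth Order Liouville Theorem]{A Weighted Inequality and a Short
Proof of the Liouville Theorem for a Fourth Order Supercritical Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of D\'avila, Dupaigne, Wang and Wei that
classifies the finite Morse index solutions of
$$\Delta^2u=|u|^{p-1}u\quad\text{in }\R^n$$
below the Joseph--Lundgren exponent, in every dimension and with no sign
condition. An elementary weighted inequality for the kernel $|x-y|^{4-n}$
shows that these solutions have finite energy, and the Pohozaev identity then
applies. The proof uses no monotonicity formula, blow-down limit,
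classification of homogeneous solutions or doubling lemma.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns classical solutions $u\in C^4(\R^n)$ of
\begin{equation}\label{equation}
\Delta^2u=|u|^{p-1}u\quad\text{in }\R^n,
\end{equation}
with $n\ge1$ and $p>1$. D\'avila, Dupaigne, Wang and Wei \cite{DDWW} classified
those of finite Morse index by a tangent cone analysis. We obtain their
classification by viewing \eqref{equation} as a linear equation with potential
$|u|^{p-1}$ and proving a weighted estimate, in the spirit of Agmon's decay
estimates for eigenfunctions \cite{A}.

\medskip

We begin with the inequality behind this estimate. For $n\ge5$, let
$\Gamma(x)=c_n|x|^{4-n}$, $c_n>0$, be the fundamental solution of $\Delta^2$,
and put
$$
E(g)=\iint\Gamma(x-y)g(x)g(y)\,dx\,dy .
$$
Integrals in $x$ or $y$ are over $\R^n$ unless a domain is shown. Put also
$$
m=\frac{n-4}{2},\qquad
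\kappa(\sigma)=\Big(1-\frac{\sigma^2}{m^2}\Big)
\Big(1-\frac{\sigma^2}{(m+2)^2}\Big).
$$

\begin{thm}\label{thm weighted}
Let $n\ge5$ and $0\le\sigma<m$. Every measurable $g\ge0$ satisfies
\begin{equation}\label{weighted}
\kappa(\sigma)\iint\Big(\frac{|x|}{|y|}\Big)^{\sigma}
\Gamma(x-y)g(x)g(y)\,dx\,dy\le E(g).
\end{equation}
\end{thm}

\begin{rmk}
The proof separates variables on the cylinder $\R\times\mathbb S^{n-1}$. This
is the classical way to compute sharp Hardy--Rellich constants, see Herbst
\cite{H} and Yafaev \cite{Y}.
\end{rmk}

We return to \eqref{equation}. The Morse index of a solution $u$ is the
supremum of the dimensions of the subspaces of $H^2(\R^n)$ on which
$$
\Lambda(\phi)=\int(\Delta\phi)^2-p\int|u|^{p-1}\phi^2
$$
is negative definite. Solutions of index zero are called stable. The Sobolev
exponent is $p_S(n)=\frac{n+4}{n-4}$ for $n\ge5$ and $p_S(n)=+\infty$ for
$n\le4$. The Joseph--Lundgren exponent, found by Gazzola and Grunau \cite{GG},
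is $p_c(n)=+\infty$ for $n\le12$ and, for $n\ge13$,
$$
p_c(n)=\frac{n+2-d_n}{n-6-d_n},\qquad
d_n=\sqrt{n^2+4-n\sqrt{n^2-8n+32}}.
$$
Throughout we write
$$
\gamma=\frac4{p-1},\qquad \beta=\frac{n-4}2-\gamma,
\qquad\text{so that}\quad 2\beta=n-(p+1)\gamma .
$$
Thus $p>p_S(n)$ exactly when $\beta>0$, and then $\beta<m$. For such $p$,
\begin{equation}\label{cond}
p<p_c(n)\quad\Longleftrightarrow\quad p\,\kappa(\beta)>1 .
\end{equation}
This is the usual characterization of $p_c(n)$ by the instability of the
singular solution $c|x|^{-\gamma}$. We check the algebra in the appendix.

The result we reprove is the main theorem of \cite{DDWW}.

\begin{thm}[D\'avila, Dupaigne, Wang and Wei]\label{thm main}
Suppose that $u$ solves \eqref{equation} and has finite Morse index.
\begin{itemize}
\item If $1<p<p_c(n)$ and $p\ne p_S(n)$, then $u\equiv0$.
\item If $p=p_S(n)$, then
$$\int(\Delta u)^2=\int|u|^{p+1}<+\infty,$$
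and $u\equiv0$ if $u$ is stable.
\end{itemize}
\end{thm}

\begin{rmk}
No sign, bound or behavior at infinity is assumed. The monotonicity formula
and the partial regularity theorem of \cite{DDWW} are separate results, which
we neither use nor reprove.
\end{rmk}

Let us recall the earlier work. The second order analogue of
Theorem~\ref{thm main} is due to Farina \cite{Fa}, who derives decay at
infinity by testing with powers of $u$ and concludes with the Pohozaev
identity. Le \cite{Le} recently treated the $p$-Laplacian along these lines,
using a comparison principle, and stressed that finite energy can take the
place of a monotonicity formula. Our overall plan is the same. For $\Delta^2$,
however, the test function methods of Wei and Ye \cite{WY} and of Hajlaoui,
Harrabi and Ye \cite{HHY} stop short of $p_c(n)$ in high dimensions.

The proof in \cite{DDWW} reaches $p_c(n)$ in several stages. A monotonicity
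formula shows that blow-down limits of stable solutions are homogeneous.
Homogeneous stable solutions are shown to vanish, and this information is
carried back to $u$. The doubling lemma then gives pointwise decay for
solutions of finite index, and a second blow-down completes the argument. The
monotonicity method has since been adapted to fractional, polyharmonic and
weighted equations, see for instance \cite{FW,LWZ,FSZ}. Among these works, the
closest to Theorem~\ref{thm weighted} is that of Fazly and Wei \cite{FW}, who
rule out homogeneous stable solutions by comparing two kernels on the sphere.
Our comparison is made on the whole space, so it applies to $u$ itself. We are
not aware of an earlier proof of Theorem~\ref{thm main} that avoids the
monotonicity formula.

Finally, here is the idea for a stable solution with $p>p_S(n)$. A standard
cut-off estimate gives $\int_{B_R}|u|^{p+1}\le CR^{2\beta}$, and hence
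$|u|\le\Gamma*|u|^p$. Take a weight $\rho$ that decays like $|x|^{-\sigma}$,
with $\sigma$ slightly larger than $\beta$. Theorem~\ref{thm weighted} and
stability give, respectively, the two inequalities
$$
\kappa(\sigma)\int\rho^2|u|^{p+1}\le E(\rho|u|^p)
\le\frac1p\int\rho^2|u|^{p+1}<+\infty .
$$
By \eqref{cond}, $u\equiv0$. If the index is only finite, the second inequality
holds up to a constant independent of $\rho$. Letting $\rho\uparrow1$ then
shows that $u$ has finite energy. Beyond calculus and integration theory, we
use only spherical harmonics, Plancherel's theorem, the Sobolev inequality and
the interior $H^2$ estimate for the Laplacian.

\section{Proof of the weighted inequality}

\begin{proof}[Proof of Theorem \ref{thm weighted}]
By monotone convergence we may assume that $g$ is bounded, with compact support
in $\R^n\setminus\{0\}$. Then $\phi=\Gamma*(|x|^{-\sigma}g)$ satisfies
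$0\le\phi\le C(1+|x|)^{-2m}$. Write $x=e^t\theta$ with $t\in\R$,
$\theta\in\mathbb S^{n-1}$, and
$$
g=e^{-(m+4)t}h(t,\theta),\qquad \phi=e^{-(m+\sigma)t}w(t,\theta).
$$
Since $|w|\le Ce^{-(m-\sigma)|t|}$, both $h$ and $w$ lie in
$L^2(\R\times\mathbb S^{n-1})$. As $n=2m+4$, the double integral in
\eqref{weighted} equals
$$
I_\sigma:=\int|x|^\sigma g\phi\,dx
=\int_{\R\times\mathbb S^{n-1}}hw\,dt\,d\theta .
$$

Let $(Y_j)$ be a real orthonormal basis of spherical harmonics, with $Y_j$ of
degree $k_j$, and let $h_j(t)$, $w_j(t)$ be the coefficients of $h$, $w$. For a
spherical harmonic $Y$ of degree $k$,
$$
\Delta\big(e^{-at}f(t)Y\big)
=e^{-(a+2)t}\big[(\partial_t-a-k)(\partial_t-a+k+n-2)f\big]Y .
$$
Apply this with $a=m+\sigma$ and then with $a=m+\sigma+2$. The equation
$\Delta^2\phi=|x|^{-\sigma}g$ becomes $P_{k_j}(\partial_t-\sigma)w_j=h_j$ in the
sense of distributions, where
$$
P_k(z)=\big((m+k)^2-z^2\big)\big((m+k+2)^2-z^2\big).
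$$
The modulus of a complex number is at least its real part. So for
$\lambda\ge m$ and $\xi\in\R$,
$$
|\lambda^2-(i\xi-\sigma)^2|\ge\lambda^2-\sigma^2+\xi^2
\ge\Big(1-\frac{\sigma^2}{\lambda^2}\Big)(\lambda^2+\xi^2).
$$
Taking $\lambda=m+k$ and $\lambda=m+k+2$, we obtain
\begin{equation}\label{symbol}
|P_k(i\xi-\sigma)|\ge\kappa(\sigma)P_k(i\xi)>0 .
\end{equation}
Plancherel's theorem, for the unitary Fourier transform in $t$, gives
$$
I_\sigma=\sum_j\int_\R\frac{|\hat h_j(\xi)|^2}{P_{k_j}(i\xi-\sigma)}\,d\xi .
$$
The function $h$ does not depend on $\sigma$. Hence \eqref{symbol} yields
$\kappa(\sigma)I_\sigma\le I_0=E(g)$.
\end{proof}

\section{Integral estimates}

In this section $u$ is a solution of \eqref{equation} with finite Morse index.
From now on, $B_R$ is the ball of radius $R$ about the origin, and
$\eta(x)=\eta_0(x/R)$, where $\eta_0\in C_c^\infty(B_2)$ is fixed,
$0\le\eta_0\le1$ and $\eta_0=1$ on $B_1$. Constants may depend on $n$, $p$ and
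$u$, but not on $R$.

\begin{lem}\label{lem index}
There are a ball $B$ and a constant $M\ge0$ such that
\begin{equation}\label{stab}
p\int|u|^{p-1}\phi^2\le\int(\Delta\phi)^2+M\int_B\phi^2
\qquad\text{for all }\phi\in C_c^2(\R^n).
\end{equation}
\end{lem}

\begin{proof}
Among the subspaces of $C_c^\infty(\R^n)$ on which $\Lambda$ is negative
definite, take one of maximal dimension. Choose a basis $(e_j)$ of it that is
orthonormal for the bilinear form $-\Lambda(\cdot,\cdot)$, and a ball $B$
containing the supports of the $e_j$. For $\phi\in C_c^\infty(\R^n)$ put
$$
a_j=\Lambda(\phi,e_j)=\int_B\phi\,\big(\Delta^2e_j-p|u|^{p-1}e_j\big).
$$
The function $\psi=\phi+\sum a_je_j$ is $\Lambda$-orthogonal to every $e_j$. By
maximality, $0\le\Lambda(\psi)=\Lambda(\phi)+\sum a_j^2$. The Cauchy--Schwarz
inequality gives $\sum a_j^2\le M\int_B\phi^2$. This proves \eqref{stab} for
smooth $\phi$, and mollification gives the general case.
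\end{proof}

The next estimate and its proof are essentially those of Wei and Ye \cite{WY},
see also \cite[Section 4]{DDWW}.

\begin{lem}\label{lem growth}
For all $R\ge1$,
$$
\int_{B_R}(\Delta u)^2+|u|^{p+1}\le C(1+R^{2\beta}).
$$
\end{lem}

\begin{proof}
Fix an integer $\ell$ with $(\ell-2)(p+1)\ge2\ell$. Let $\zeta=\eta^\ell$ and
$$
b=\Delta(u\zeta)-\zeta\Delta u=2\nabla u\cdot\nabla\zeta+u\Delta\zeta,
\qquad J=\int b^2+2|u\Delta u||\nabla\zeta|^2 .
$$
Test \eqref{equation} with $u\zeta^2$ and use the identity
$$
\Delta u\,\Delta(u\zeta^2)=(\Delta(u\zeta))^2-b^2+2u\Delta u|\nabla\zeta|^2 .
$$
Together with \eqref{stab} for $\phi=u\zeta$, this gives
$$
p\int|u|^{p+1}\zeta^2-C\le\int(\Delta(u\zeta))^2\le\int|u|^{p+1}\zeta^2+J .
$$
Since $p>1$ and $\zeta\Delta u=\Delta(u\zeta)-b$, it follows that
\begin{equation}\label{cacc}
\int\big((\Delta u)^2+|u|^{p+1}\big)\zeta^2\le C(1+J).
\end{equation}
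We remove $\nabla u$ from $J$ by means of
$$
\int|\nabla u|^2|\nabla\zeta|^2
=\frac12\int u^2\Delta|\nabla\zeta|^2-\int u\Delta u|\nabla\zeta|^2 .
$$
Using Young's inequality twice and the choice of $\ell$, we find for every
$\varepsilon>0$
\begin{align*}
J&\le C\int R^{-2}|u\Delta u|\eta^{2\ell-2}+R^{-4}u^2\eta^{2\ell-4}\\
&\le\varepsilon\int(\Delta u)^2\zeta^2
+C_\varepsilon\int R^{-4}u^2\eta^{2\ell-4}\\
&\le\varepsilon\int\big((\Delta u)^2+|u|^{p+1}\big)\zeta^2
+C_\varepsilon R^{\,n-4\frac{p+1}{p-1}} .
\end{align*}
The last exponent is $2\beta$. Insert this in \eqref{cacc} and take
$\varepsilon$ small.
\end{proof}

In the supercritical case this growth bound gives a representation formula of a
familiar kind (compare \cite{CDM}).

\begin{lem}\label{lem rep}
If $p>p_S(n)$, then $U:=\Gamma*|u|^p$ is locally bounded and
$u=\Gamma*(|u|^{p-1}u)$. In particular, $|u|\le U$.
\end{lem}

\begin{proof}
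Here $2\beta=n-(p+1)\gamma>0$ and $p\gamma=4+\gamma$. By Lemma~\ref{lem growth}
and H\"older's inequality, for $R\ge1$,
$$
R^{4-n}\int_{B_{2R}}|u|^p+R^{-n}\int_{B_{2R}}|u|\le CR^{-\gamma}.
$$
Summing over dyadic $R$ gives $\int_{|y|>1}|y|^{4-n}|u|^p\,dy<\infty$, so $U$ is
locally bounded. Fix $x$ and let $R>2|x|+1$. The bilaplacian of
$y\mapsto\Gamma(x-y)\eta(y)$ is the Dirac mass at $x$ plus a function supported
in $B_{2R}$ and bounded by $CR^{-n}$. Therefore
$$
\int\Gamma(x-y)\eta(y)\,|u|^{p-1}u(y)\,dy=u(x)+O(R^{-\gamma}).
$$
Let $R\to\infty$ and use dominated convergence.
\end{proof}

\section{Finite energy solutions}

The following lemma is the classical Pohozaev argument, see \cite{PS}.

\begin{lem}\label{lem poho}
Let $u$ solve \eqref{equation}, with $\Delta u\in L^2(\R^n)$ and
$u\in L^{p+1}(\R^n)\cap L^s(\R^n)$ for some $s\in[2,\infty)$ such that
$s(n-4)\le2n$. Then $\int(\Delta u)^2=\int|u|^{p+1}$. If $p\ne p_S(n)$, or if
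$u$ is stable, then $u\equiv0$.
\end{lem}

\begin{proof}
Let $A_R=B_{3R}\setminus B_{R/2}$. By the rescaled interior $H^2$ estimate and
H\"older's inequality,
\begin{multline*}
\int_{B_{2R}\setminus B_R}|\nabla^2u|^2+R^{-2}|\nabla u|^2+R^{-4}u^2
\le C\int_{A_R}(\Delta u)^2+R^{-4}u^2\\
\le C\|\Delta u\|_{L^2(A_R)}^2+CR^{\,n-4-\frac{2n}s}\|u\|_{L^s(A_R)}^2 ,
\end{multline*}
which tends to $0$ as $R\to\infty$. So, both for $v=u$ and for
$v=x\cdot\nabla u$, we have $\Delta(\eta v)-\eta\Delta v\to0$ in $L^2(\R^n)$.
Testing \eqref{equation} with $\eta v$ gives
$$
\int\eta\,\Delta u\,\Delta v=\int\eta\,|u|^{p-1}uv+o(1).
$$
For $v=u$ we get $\int(\Delta u)^2=\int|u|^{p+1}$. It also follows that
$\Lambda(\eta u)\to(1-p)\int|u|^{p+1}$, so $u\equiv0$ if $u$ is stable.

For $v=x\cdot\nabla u$ we have
$$
\Delta u\,\Delta v=2(\Delta u)^2+\tfrac12\,x\cdot\nabla(\Delta u)^2,\qquad
|u|^{p-1}uv=\tfrac1{p+1}\,x\cdot\nabla|u|^{p+1}.
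$$
If $F\in C^1\cap L^1$, then
$\int\eta\,x\cdot\nabla F=-\int(n\eta+x\cdot\nabla\eta)F\to-n\int F$. Hence
$$
\frac{n-4}2\int(\Delta u)^2=\frac n{p+1}\int|u|^{p+1}.
$$
The two integrals are equal, and their coefficients differ unless $p=p_S(n)$.
\end{proof}

\section{Finite Morse index solutions}

To prove Theorem~\ref{thm main}, it remains to check that $u$ satisfies the
integrability hypotheses of Lemma~\ref{lem poho}.

\subsection{The subcritical and critical cases}

If $p\le p_S(n)$, then $\beta\le0$. Lemma~\ref{lem growth} gives
$\Delta u\in L^2(\R^n)$ and $u\in L^{p+1}(\R^n)$, and Lemma~\ref{lem poho}
applies with $s=p+1$.

\subsection{The supercritical case}

Let $p_S(n)<p<p_c(n)$, so that $n\ge5$. Denote by $D$ the completion of
$C_c^\infty(\R^n)$ in the norm $\|\Delta\phi\|_{L^2}$. By the Sobolev
inequality, $D$ embeds in $L^{2n/(n-4)}(\R^n)$. By Fatou's lemma, \eqref{stab}
extends to all $\phi\in D$.

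We recall a standard property of potentials. If $|f|\le|u|^p$ and
$E(|f|)<\infty$, then
\begin{equation}\label{potential}
\Gamma*f\in D\qquad\text{and}\qquad\int\big(\Delta(\Gamma*f)\big)^2=E(f).
\end{equation}
For compactly supported $f$ this follows by cutting off and integrating by
parts, since $\nabla^j(\Gamma*f)=O(|x|^{4-n-j})$ at infinity. For general $f$,
this special case and dominated convergence show that
$\Gamma*(f\mathbf 1_{B_N})$ is a Cauchy sequence in $D$. It converges pointwise
to $\Gamma*f$ because $U<\infty$.

By \eqref{cond} and continuity, we can fix $\sigma\in(\beta,m)$ such that
$\kappa=\kappa(\sigma)$ satisfies $p\kappa>1$. For $R\ge1$ set
$$
\rho(x)=\min\Big\{1,\Big(\frac R{|x|}\Big)^\sigma\Big\},\qquad
g=\rho|u|^p,\qquad W=\int\rho^2|u|^{p+1}.
$$
Since $\sigma>\beta>0$, Lemma~\ref{lem growth} and a dyadic summation show that
$W<\infty$. We compare $W$ and $E(g)$ in two ways.

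First we use the equation. As $|u|\le U$,
$$
W\le\int\rho^2|u|^pU
=\iint\frac{\rho(x)}{\rho(y)}\,\Gamma(x-y)g(x)g(y)\,dx\,dy .
$$
For $0<|x|\le|y|$ we have $1\le\rho(x)/\rho(y)\le(|y|/|x|)^\sigma$, and
$t+t^{-1}$ increases on $[1,\infty)$. Thus, for all $x,y\ne0$,
$$
\frac{\rho(x)}{\rho(y)}+\frac{\rho(y)}{\rho(x)}
\le\Big(\frac{|x|}{|y|}\Big)^\sigma+\Big(\frac{|y|}{|x|}\Big)^\sigma .
$$
Symmetrizing in $x$ and $y$ and applying Theorem~\ref{thm weighted}, we obtain
\begin{equation}\label{lower}
\kappa W\le E(g).
\end{equation}

Next we use the Morse index. Let $g_N=g\mathbf 1_{B_N}$ and $\phi=\Gamma*g_N$,
so that $0\le\phi\le U$. By the Cauchy--Schwarz inequality, \eqref{stab} and
\eqref{potential},
$$
pE(g_N)^2=p\Big(\int g_N\phi\Big)^2\le pW\int|u|^{p-1}\phi^2
\le W\big(E(g_N)+C_1\big),
$$
where $C_1=M\int_BU^2$ is finite and depends on neither $N$ nor $R$. Hence
$E(g_N)$ stays bounded as $N\to\infty$. By monotone convergence, $E(g)<\infty$
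and
\begin{equation}\label{upper}
pE(g)^2\le W\big(E(g)+C_1\big).
\end{equation}

From \eqref{lower} and \eqref{upper} we get $p\kappa E(g)\le E(g)+C_1$, and so
$$
\kappa W\le E(g)\le\frac{C_1}{p\kappa-1}.
$$
Now let $R\to\infty$. Then $\rho\uparrow1$, which gives $u\in L^{p+1}(\R^n)$ and
$E(|u|^p)<\infty$. By Lemma~\ref{lem rep} and \eqref{potential}, $u\in D$. So
Lemma~\ref{lem poho} applies with $s=\frac{2n}{n-4}$, and $u\equiv0$. The proof
of Theorem~\ref{thm main} is complete.\qed

\begin{rmk}
Like that of \cite{DDWW}, the proof also covers solutions that are only assumed
stable outside a compact set $K$. Take a smooth $\chi$ with $0\le\chi\le1$ that
vanishes near $K$ and equals $1$ near infinity, and let $B$ be a large ball. The
interior $H^2$ estimate and interpolation give
$$
\|\Delta(\chi\phi)\|_{L^2}\le(1+\varepsilon)\|\Delta\phi\|_{L^2}
+C_\varepsilon\|\phi\|_{L^2(B)} .
$$
So $\Lambda(\chi\phi)\ge0$ implies \eqref{stab} with the coefficient $p$
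replaced by any $q<p$, and with $M$ depending on $q$. The argument needs only
$q>1$ and, in the supercritical case, $q\kappa>1$.
\end{rmk}

\appendix
\section{Proof of the equivalence (\ref{cond})}

Let $p>p_S(n)$ and $\tau=n-6-2\gamma$, so that $-2<\tau<n-6$. Since
$\beta=m-\gamma$ and $p\gamma=\gamma+4$,
\begin{align*}
n^2(n-4)^2\,p\,\kappa(\beta)
&=16(\gamma+2)(\gamma+4)(n-4-\gamma)(n-2-\gamma)\\
&=\big((n-2)^2-\tau^2\big)\big((n+2)^2-\tau^2\big)\\
&=(n^2+4-\tau^2)^2-16n^2 .
\end{align*}
Therefore $p\kappa(\beta)>1$ if and only if $\tau^2<d_n^2$, where $d_n$ is
defined by the same formula for all $n\ge5$. As $d_n>2$ and $\tau>-2$, this
means $\tau<d_n$, that is,
\begin{equation}\label{last}
\frac8{p-1}>n-6-d_n .
\end{equation}
The right side is negative for $5\le n\le8$. For $n\ge8$ it has the sign of
$\sqrt{(n-4)^2+16}+32/n-12$, which increases with $n$ and changes sign between
$12$ and $13$. So \eqref{last} always holds when $n\le12$, and it is equivalent
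to $p<\frac{n+2-d_n}{n-6-d_n}$ when $n\ge13$.

\begin{thebibliography}{99}
\small

\bibitem{A}
S. Agmon, {\em Lectures on exponential decay of solutions of second-order
elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

\bibitem{CDM}
G. Caristi, L. D'Ambrosio and E. Mitidieri, Representation formulae for
solutions to some classes of higher order systems and related Liouville
theorems, {\em Milan J. Math.} 76 (2008), 27--67.

\bibitem{DDWW}
J. D\'avila, L. Dupaigne, K. Wang and J. Wei, A monotonicity formula and a
Liouville-type theorem for a fourth order supercritical problem,
{\em Adv. Math.} 258 (2014), 240--285; arXiv:1303.6059.

\bibitem{Fa}
A. Farina, On the classification of solutions of the Lane--Emden equation on
unbounded domains of $\R^N$, {\em J. Math. Pures Appl.} 87 (2007), 537--561.

\bibitem{FW}
M. Fazly and J. Wei, On finite Morse index solutions of higher order fractional
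Lane--Emden equations, {\em Amer. J. Math.} 139 (2017); arXiv:1410.5400.

\bibitem{FSZ}
H. Fourti, A. Selmi and C. Zaidi, The influence of a generalized Hardy-type
potential on finite Morse index solutions of the H\'enon problem: local and
nonlocal cases, arXiv:2610.05841.

\bibitem{GG}
F. Gazzola and H.-Ch. Grunau, Radial entire solutions for supercritical
biharmonic equations, {\em Math. Ann.} 334 (2006), 905--936.

\bibitem{HHY}
H. Hajlaoui, A. Harrabi and D. Ye, On stable solutions of biharmonic problem
with polynomial growth, arXiv:1211.2223.

\bibitem{H}
I. W. Herbst, Spectral theory of the operator $(p^2+m^2)^{1/2}-Ze^2/r$,
{\em Comm. Math. Phys.} 53 (1977), 285--294.

\bibitem{Le}
P. Le, Sharp Liouville thresholds and endpoint rigidity for finite Morse index
solutions of the $p$-Laplace Lane--Emden equation, arXiv:2610.02751.

\bibitem{LWZ}
S. Luo, J. Wei and W. Zou, Monotonicity formula and classification of stable
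solutions to polyharmonic Lane--Emden equations, {\em Int. Math. Res. Not.}
(2022).

\bibitem{PS}
P. Pucci and J. Serrin, A general variational identity,
{\em Indiana Univ. Math. J.} 35 (1986), 681--703.

\bibitem{WY}
J. Wei and D. Ye, Liouville theorems for stable solutions of biharmonic
problem, {\em Math. Ann.} 356 (2013), 1599--1612.

\bibitem{Y}
D. Yafaev, Sharp constants in the Hardy--Rellich inequalities,
{\em J. Funct. Anal.} 168 (1999), 121--144.

\end{thebibliography}
\end{document}
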